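\documentclass[12pt]{amsart}

\usepackage{amsthm,amssymb,setspace}
\usepackage[colorlinks,linkcolor=red,citecolor=blue,urlcolor=blue]{hyperref}

\newcommand{\A}{\mathcal A}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\si}{\sigma}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}

\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\onehalfspace

\title[The Clifford Criterion for Hyperbolicity Cones]{An Elementary Proof of the Clifford Criterion for Hyperbolicity Cones}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Netzer and Thom showed that an irreducible hyperbolic polynomial has a spectrahedral hyperbolicity cone whenever $-1$ is not a sum of hermitian squares in its generalized Clifford algebra. We give a short proof that rests on Lagrange interpolation, Gauss' lemma and separation in a finite-dimensional space. It needs no representation of the algebra and no Nullstellensatz. For degree $d$ and $n$ variables it produces real symmetric matrices of size at most $\binom{n+d-2}{d-1}$.
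\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

Let $h\in\R[x]=\R[x_1,\ldots,x_n]$ be homogeneous of degree $d$, and let $e\in\R^n$ satisfy $h(e)\neq 0$. For $a\in\R^n$ put
$$h_{a,e}(t):=h(a-te).$$
One calls $h$ {\it hyperbolic in direction $e$} if each $h_{a,e}$ is real-rooted. The points $a$ for which no root is negative then form the {\it hyperbolicity cone} $\Lambda_e(h)$. By G{\aa}rding's theorem it is a closed convex cone with $e$ in its interior \cite{gar,ren}. The cone is {\it spectrahedral} if
$$\Lambda_e(h)=\{a\in\R^n\mid a\bullet M\succeq 0\}$$
for a tuple $M$ of hermitian matrices, where $a\bullet M:=a_1M_1+\cdots+a_nM_n$.

The generalized Lax conjecture predicted that all hyperbolicity cones are of this form. This is known for three variables \cite{hevi}, for quadratic polynomials \cite{neth} and for elementary symmetric polynomials \cite{br}. Recent preprints add cubics in five variables \cite{ne} and strictly hyperbolic polynomials \cite{kune}, while \cite{oai} presents a counterexample of degree $16$ in $23$ variables.

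A sufficient condition that applies in every degree and dimension is due to Netzer and Thom \cite[Theorem 3.1]{nt}: for irreducible $h$, it is enough that $-1$ is not a sum of hermitian squares in the generalized Clifford algebra of $h$. Theirs is the only proof we know of. It extracts square roots modulo $h_{a,e}$, and uses the theory of archimedean cones to see that $1$ is an algebraic interior point of the sums of squares. The Hahn--Banach theorem then gives a state on the algebra, whose GNS representation is compressed to a finite-dimensional subspace. Finally, the real Nullstellensatz shows that $h$ divides the determinant of the compressed pencil.

In this paper we prove the same statement without these tools (Theorem \ref{main}). We work with the spectral projections that Lagrange interpolation provides whenever $h_{a,e}$ has simple roots. One separation in a finite-dimensional space gives a functional that is positive on at least one projection. By irreducibility it is then positive on all projections of a generic point $a$. At such a point, both inclusions between the cone and the spectrahedron can be read off from the spectral decomposition. As a by-product, the bound $(n^d-1)/(n-1)$ of \cite{nt} for the size of the matrices drops to $\binom{n+d-2}{d-1}$.

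The idea of building the pencil from a positive functional and elements of degree less than $d$ is taken from \cite{nt}. We write the pencil as a localizing matrix, as in \cite{las} and, for relaxations of hyperbolicity cones, in \cite{schw}. The difference quotient in our proof is classical. It is the abstract adjugate of \cite[Lemma 2.5]{nt} and the basic B\'ezoutian of \cite{ku}, and the polynomial $g$ we derive from it is an analogue of the interlacers obtained from adjugate matrices in \cite{kpv}. No result of these papers is used in the proof.

\section{Generalized Clifford Algebras}

From now on $h$ is irreducible in $\R[x]$, of degree $d\geq 1$, and hyperbolic in direction $e$. Following \cite{neth,nt}, its {\it generalized Clifford algebra} $\A_e(h)$ is the universal unital complex $*$-algebra with hermitian generators $\si_1,\ldots,\si_n$ and relations
$$e\bullet\si=1,\qquad h_{a,e}(a\bullet\si)=0\quad\mbox{for all } a\in\R^n.$$
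We write $\Sigma^2\A_e(h)$ for the set of finite sums of elements $b^*b$ with $b\in\A_e(h)$.

The polynomial $H(x,t):=h(x-te)$ has degree $d$ in $t$, with constant leading coefficient $(-1)^dh(e)$. Irreducibility enters only through the following standard fact.

\begin{lemma}\label{generic}
Let $0\neq g\in\R[x,t]$ have degree less than $d$ in $t$. Then $g(a,t)$ and $h_{a,e}(t)$ have no common root, for all $a$ in a dense open subset of $\R^n$.
\end{lemma}

\begin{proof}
The automorphism $(x,t)\mapsto(x-te,t)$ of $\R[x,t]$ takes $h$ to $H$. So $H$ is irreducible in $\R[x,t]$, and by Gauss' lemma also in $\R(x)[t]$. There it is coprime to $g$, which has smaller degree. Clearing denominators in a B\'ezout identity gives $pg+qH=r$ with $p,q\in\R[x,t]$ and $0\neq r\in\R[x]$. Take the set where $r(a)\neq 0$.
\end{proof}

Call $a\in\R^n$ {\it regular} if the roots $\lambda_1,\ldots,\lambda_d$ of $h_{a,e}$ are distinct. By Lemma \ref{generic} with $g=\partial H/\partial t$, the regular points contain a dense open set. The {\it spectral projections} of a regular point $a$ are the elements
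$$P_j:=\ell_j(a\bullet\si)\in\A_e(h),\qquad\mbox{where}\quad \ell_j(s)=\prod_{k\neq j}\frac{s-\lambda_k}{\lambda_j-\lambda_k}.$$
Some of them may be zero.

\begin{lemma}\label{proj}
The spectral projections of a regular point $a$ satisfy
$$P_j^*=P_j=P_j^2,\qquad \sum_jP_j=1,\qquad (a\bullet\si)P_j=\lambda_jP_j.$$
\end{lemma}

\begin{proof}
The roots are real, so $\ell_j$ is real and $P_j$ is hermitian. The polynomials $\ell_j^2-\ell_j$, $\sum_j\ell_j-1$ and $(s-\lambda_j)\ell_j$ vanish at $\lambda_1,\ldots,\lambda_d$. They are thus multiples of $h_{a,e}(s)$, and vanish at $a\bullet\si$.
\end{proof}

\section{The Main Result}

The separation statement we need is this: a convex cone in a finite-dimensional real space $W$, closed or not, either equals $W$ or admits a nonzero linear functional on $W$ that is nonnegative on it \cite[Corollary 11.7.3]{rock}.

\begin{theorem}[Netzer and Thom]\label{main}
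Let $h$ be irreducible and hyperbolic in direction $e$, with $-1\notin\Sigma^2\A_e(h)$. Then $\Lambda_e(h)$ is spectrahedral.
\end{theorem}

\begin{proof}
Let $V$ be the real span of the spectral projections of all regular points. Its elements are hermitian and have degree less than $d$ in $\si$, so $V$ is finite-dimensional. By Lemma \ref{proj} we have $1\in V$, and for $u\in V$ and regular $a$,
\begin{equation}\label{dec}
u^2=\sum_j uP_ju,\qquad\quad u(a\bullet\si)u=\sum_j\lambda_j\,uP_ju.
\end{equation}

{\it Step 1: A functional that is nonzero on some projection.}
Let $C$ be the convex cone generated by all elements $uPu=(Pu)^*(Pu)$, where $u\in V$ and $P$ is a spectral projection. Its real span $W$ is finite-dimensional. By \eqref{dec}, $C$ contains $u^2$ for every $u\in V$, and in particular $1$. By assumption it does not contain $-1$, so $C\neq W$. Hence there is a nonzero linear $\varphi\colon W\to\R$ with $\varphi\geq 0$ on $C$. Extend it in any way to a real-linear map $\A_e(h)\to\R$.

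Suppose that $\varphi$ vanishes on every spectral projection $P=P^2$. Then the positive semidefinite quadratic form $u\mapsto\varphi(u^2)$ vanishes on a spanning set of $V$, and thus on all of $V$. By \eqref{dec}, the nonnegative numbers $\varphi(uP_ju)$ are then all zero. So $\varphi=0$ on $W$, a contradiction.

{\it Step 2: It is positive on all projections of a generic point.}
Write
$$\frac{H(x,s)-H(x,t)}{s-t}=\sum_{k=0}^{d-1}c_k(x,t)s^k,\qquad g(x,t):=\sum_{k=0}^{d-1}c_k(x,t)\,\varphi\big((x\bullet\si)^k\big).$$
Then $g\in\R[x,t]$ has degree less than $d$ in $t$. For regular $a$, the difference quotient at $(x,t)=(a,\lambda_j)$ equals $h_{a,e}(s)/(s-\lambda_j)=h_{a,e}'(\lambda_j)\ell_j(s)$. Therefore
$$g(a,\lambda_j)=h_{a,e}'(\lambda_j)\,\varphi(P_j),\qquad\mbox{with } h_{a,e}'(\lambda_j)\neq 0.$$
So $g\neq 0$ by Step 1. Lemma \ref{generic} now gives a dense open set $U$ of regular points at which no $\varphi(P_j)$ vanishes. Since $P_j=P_j^2\in C$, all $\varphi(P_j)$ are positive there.

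{\it Step 3: The pencil.}
The quadratic form
$$Q_a(u):=\varphi\big(u(a\bullet\si)u\big)$$
on $V$ depends linearly on $a\in\R^n$. In a basis of $V$ its matrix is thus $a\bullet M$, with real symmetric $M_1,\ldots,M_n$. Put $S=\{a\in\R^n\mid a\bullet M\succeq 0\}$. For $a\in U$, \eqref{dec} and Lemma \ref{proj} give
$$Q_a(u)=\sum_j\lambda_j\,\varphi(uP_ju),\qquad\quad Q_a(P_j)=\lambda_j\,\varphi(P_j).$$
If all $\lambda_j\geq 0$, the first formula shows $Q_a\succeq 0$. The second shows the converse. Thus $S\cap U=\Lambda_e(h)\cap U$, and this set has interior points. So $S$ and $\Lambda_e(h)$ are closed convex sets with nonempty interior. Each is the closure of its interior, and hence of its intersection with the dense set $U$. This proves $S=\Lambda_e(h)$.
\end{proof}

\begin{remark}\label{rem}
(i) The matrices have size $\dim V\leq\binom{n+d-2}{d-1}$. Indeed, $V$ lies in the real span of the powers $(a\bullet\si)^k$ with $k<d$. Comparing coefficients of $t$ in
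$$(a\bullet\si+t)^{d-1}=\big((a+te)\bullet\si\big)^{d-1}$$
shows that these powers are real combinations of the coefficients of $(x\bullet\si)^{d-1}$, a form of degree $d-1$ in the $n$ commuting variables $x$.

(ii) For $h=x_1^2-x_2^2-\cdots-x_n^2$ with $n\geq 3$ and $e=(1,0,\ldots,0)$, we have $\si_1=1$, and $\A_e(h)$ is the usual Clifford algebra on $\si_2,\ldots,\si_n$. The space $V$ consists of the elements $v\bullet\si$ with $v\in\R^n$. Taking for $\varphi$ the real part of the canonical trace gives
$$Q_a(v\bullet\si)=a_1\|v\|^2+2v_1(a_2v_2+\cdots+a_nv_n).$$
This is the familiar arrow matrix description of the Lorentz cone.

(iii) Without irreducibility the statement would imply the generalized Lax conjecture, and so fail by \cite{oai}. To see this, take any nonconstant hyperbolic $h_0$ and let $m(a)$ be the mean of the roots of $h_0(a-te)$. Then $m$ is a linear form with $m(e)=1$, and $\Lambda_e(mh_0)=\Lambda_e(h_0)$. The rule $a\bullet\si\mapsto m(a)$ defines a unital $*$-homomorphism $\A_e(mh_0)\to\C$, so $-1\notin\Sigma^2\A_e(mh_0)$.
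\end{remark}

The argument in \cite{nt} passes through a determinantal representation of a multiple of $h$. We did not need one, but it is easily recovered.

\begin{corollary}
Under the assumptions of Theorem \ref{main}, $\Lambda_e(h)$ is defined by real symmetric matrices $M_i$ of size at most $\binom{n+d-2}{d-1}$, such that $e\bullet M=I$ and $h$ divides $\det(x\bullet M)$.
\end{corollary}

\begin{proof}
Let $N\subseteq V$ be the kernel of $Q_e$. For any $a$ and small $\epsilon>0$, the two forms $Q_{e\pm\epsilon a}$ are positive semidefinite with sum $2Q_e$. So $N$ lies in the kernel of both, and hence in that of $Q_a$. Now let $a\bullet M$ be the matrix of $Q_a$ on $V/N$, in a basis that is orthonormal for $Q_e$. This pencil still defines $\Lambda_e(h)$, and $e\bullet M=I$. Its size is bounded by Remark \ref{rem} (i).

For $a\in U$ the class of $P_j$ in $V/N$ is nonzero, because $Q_e(P_j)=\varphi(P_j)>0$. It lies in the kernel of $(a-\lambda_je)\bullet M$, because $a\bullet\si-\lambda_j$ annihilates $P_j$ from both sides. Divide $\det((x-te)\bullet M)$ by $H$ in $\R[x][t]$. The remainder has degree less than $d$ in $t$, and has $d$ distinct roots for every $a\in U$. So it is zero, and setting $t=0$ proves the claim.
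\end{proof}

\section*{Some Open Questions}

The proof suggests two questions that we have not settled.

\begin{itemize}
\item[1.] We only used that $-1$ lies outside the finite-dimensional cone $C$ from Step 1. Is there an irreducible $h$ with $-1\notin C$ but $-1\in\Sigma^2\A_e(h)$?
\item[2.] Among the polynomials covered by Theorem \ref{main}, how far is the bound $\binom{n+d-2}{d-1}$ from the best possible one?
\end{itemize}

\end{document}
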